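\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ui}{\underline{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Derived parabolic induction over an arbitrary local field}}
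\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a nonarchimedean local field $\fF$ of residue characteristic $p$. Scherotzke and Schneider matched the derived parabolic induction of smooth mod $p$ representations, and its right adjoint, with functors between dg Hecke modules. They assume that $\fF$ has characteristic zero and that the pro-$p$ Iwahori subgroup is torsionfree. We determine exactly when their four comparison diagrams commute. Two of them always do, and all four do on bounded below objects. For a proper parabolic subgroup the other two commute on the unbounded categories if and only if $\fF$ has characteristic zero, regardless of torsion. In characteristic $p$ we also show that derived parabolic induction has no left adjoint, which settles a question left open by Heyer, and we compute its right adjoint on induced representations.
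\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field $\fF$ of residue characteristic $p$, and let $P = MN$ be a parabolic subgroup. With coefficients in a field $k$ of characteristic $p$, a pair of adjoint functors $t_G \dashv h_G$ links the derived category $D(G)$ of smooth representations to the derived category $D(H_G^\bullet)$ of the dg Hecke algebra of a pro-$p$ Iwahori subgroup $I_G$. If $\fF$ has characteristic zero and $I_G$ is torsionfree then these functors are equivalences (\cite{Sch}). Under this hypothesis Scherotzke and Schneider prove in \cite{SS} that $\Ind_P^G$ corresponds to the tensor product with an explicit bimodule $\cI_{G,P}^\bullet$. Together with the consequence for the right adjoints their result consists of four commutative diagrams.

The hypothesis is a serious restriction. It excludes $\mathrm{GL}_n(\mathbb{Q}_p)$ as soon as $n \geq p-1$, and it excludes all local function fields. When $I_G$ has torsion the functor $h_G$ is not an equivalence and does not commute with direct sums, so that the argument of \cite{SS} is not available. Positselski has identified $D(H_G^\bullet)$ in general with a semiderived category (\cite{Pos}). The later work on the adjoints of derived parabolic induction takes place in characteristic zero. There Heyer constructed and computed the left adjoint (\cite{He1}, \cite{He2}; see also \cite{HM} \S5.4). After a first example by Koziol (\cite{Koz}), Hoff, Meier, and Spie{\ss} identified the derived right adjoint on admissible representations with Emerton's higher ordinary parts (\cite{HMS}). In positive characteristic the existence of the left adjoint is recorded as unknown in \cite{He2} \S1.2.

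In this paper we make no assumption on $\fF$ or $I_G$. We show that two of the four diagrams always commute, and that all four commute on bounded below objects. For $P \neq G$ each of the following statements turns out to be equivalent to $\fF$ having characteristic zero (Thms.\ \ref{main}, \ref{right}, and \ref{left}):
\begin{itemize}
  \item[--] either one of the remaining two diagrams commutes on the unbounded categories;
  \item[--] $\cI_{G,P}^\bullet$ is a perfect $H_M^\bullet$-module;
  \item[--] the induction functor for dg Hecke modules has a left adjoint;
  \item[--] $\Ind_P^G : D(M) \rightarrow D(G)$ has a left adjoint.
\end{itemize}
In particular the theorem of \cite{SS} holds for every reductive group over every finite extension of $\mathbb{Q}_p$, and the answer to Heyer's question is negative.

In positive characteristic we go on to compute the derived right adjoint on induced representations (Thm.\ \ref{char-p}). It follows that $\Ind_P^G$ preserves all groups $\Ext^n(V,W)$ in the categories of smooth representations, provided $V$ is locally finite under the center of $M$. The closest earlier result is due to Hauseux (\cite{Hau}), who treats Yoneda extensions within the categories of admissible representations. It also follows that the comparison with higher ordinary parts in \cite{HMS} fails over function fields.

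Section 2 fixes the notation. In section 3 we compare the two induction functors. Since a d\'evissage in the representation is no longer possible, we keep the representation fixed and carry out the d\'evissage in an auxiliary complex of coefficients for the compact group $I_G \cap M$. Section 4 is devoted to the adjoints.

\section{The setting}

Throughout, $k$ is a field of characteristic $p > 0$, and $\fF$ is a locally compact nonarchimedean field of residue characteristic $p$ and of any characteristic. For a locally profinite group $K$ we write $\Mod_k(K)$ for its category of smooth $k$-representations, $C(K)$ for the complexes in it, and $D(K) \supseteq D^+(K) \supseteq D^b(K)$ for the derived categories. All $\Ext$-groups are formed in $\Mod_k(K)$, and $\rH^n(K,V) := \Hom_{D(K)}(k,V[n])$. A complex is called fibrant if it is h-injective with injective terms. Unadorned tensor products are over $k$ and are totalized by direct sums.

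As in \cite{SS} we let $G$ be the group of $\fF$-points of a connected reductive group, $T \subseteq B \subseteq P$ a maximal split torus, a minimal parabolic, and a parabolic subgroup, and $P = MN$ the Levi decomposition with $T \subseteq M$. A special vertex of the apartment of $T$ together with $B$ determines a chamber. Its pro-$p$ Iwahori subgroup is $I_G$, and $I_M := M \cap I_G$ is a pro-$p$ Iwahori subgroup of $M$. For $V$ in $\Mod_k(P)$ we realize $\Ind_P^G(V)$ as the locally constant functions $f : G \rightarrow V$ with $f(qg) = qf(g)$ for $q \in P$. Representations of $M$ are inflated to $P$ without mention. The following standard facts will be used.
\begin{itemize}
  \item[(A)] $\Ind_P^G : \Mod_k(P) \rightarrow \Mod_k(G)$ is exact, commutes with direct sums, is right adjoint to restriction, and satisfies $A \otimes \Ind_P^G(V) \cong \Ind_P^G(A \otimes V)$ for $A$ in $\Mod_k(G)$. In particular it preserves h-injective complexes. On $\Mod_k(M)$ it has a right adjoint $R_P^G$ (\cite{Vig} Prop.\ 4.2), whose derived functor $\bR R_P^G$ is right adjoint to $\Ind_P^G : D(M) \rightarrow D(G)$.
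  \item[(B)] There is a finite set $\mathcal{W} \ni 1$ of representatives for $P \backslash G / I_G$ such that
  \[
    K_w := P \cap wI_Gw^{-1} = I_M \ltimes N_w \quad\text{with}\quad N_w := N \cap wI_Gw^{-1} \qquad (w \in \mathcal{W}).
  \]
  One lifts to the special parahoric subgroup those elements $w$ of the finite Weyl group for which $w^{-1}$ keeps the positive roots of $M$ positive, and one uses the Iwasawa, Bruhat, and Iwahori decompositions (cf.\ \cite{OV} \S2).
  \item[(C)] Injective smooth representations remain injective on compact subgroups, and h-injective complexes remain h-injective on open subgroups. For a profinite group the injective representations are stable under filtered colimits and under tensoring with any smooth representation. A finite dimensional smooth representation of a pro-$p$ group is a successive extension of copies of $k$.
  \item[(D)] If $\fF$ has characteristic zero then $N_w$ is a torsionfree compact $p$-adic Lie group. Hence it has finite cohomological dimension and $\rH^*(N_w,k)$ is finite dimensional (\cite{Laz}, \cite{Ser}). If $\fF$ has characteristic $p$ then $N$ is nilpotent and its exponent is a power of $p$.
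  \item[(E)] The center of $M$ contains an element $z$, which we fix, with $zN_1z^{-1} \subseteq N_1$, $\bigcap_j z^jN_1z^{-j} = 1$, and $\bigcup_j z^{-j}N_1z^j = N$.
\end{itemize}
Evaluation at the points of $\mathcal{W}$ gives $\Ind_P^G(V)^{I_G} = \bigoplus_w V^{K_w}$. Applied to a fibrant resolution this yields
\begin{equation}\label{f:mackey}
  \rH^n(I_G,\Ind_P^G V) = \bigoplus_{w \in \mathcal{W}} \rH^n(K_w,V) \qquad\text{naturally in $V \in D(P)$.}
\end{equation}
For an open subgroup $U \subseteq I_M$ the $P$-representation $k[P/UN_1]$ has the endomorphism $\zeta : gUN_1 \mapsto gz^{-1}UN_1$. The projection onto $k[P/UN] = k[M/U]$ intertwines $\zeta$ with $z^{-1}$. By (E) it induces an isomorphism
\begin{equation}\label{f:telescope}
  \varinjlim \big( k[P/UN_1] \xrightarrow{\zeta} k[P/UN_1] \xrightarrow{\zeta} \ldots \big) \cong k[M/U] \ .
\end{equation}
Localizations of this kind are also basic in \cite{He1} and \cite{HMS}.

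On the Hecke side we put $\bX_G := k[G/I_G]$, choose an injective resolution $\bX_G \rightarrow \cI_G^\bullet$, and let $H_G^\bullet := \End_G^\bullet(\cI_G^\bullet)^{\mathrm{op}}$. The functor
\[
  h_G : D(G) \longrightarrow D(H_G^\bullet), \qquad h_G(J) := \Hom_G^\bullet(\cI_G^\bullet,J) \quad\text{for fibrant $J$,}
\]
has the left adjoint $t_G := \cI_G^\bullet \otimes^{\mathbf{L}}_{H_G^\bullet} -$. We have $h_G(\bX_G) = H_G^\bullet$ and $\rH^n(h_G V) = \rH^n(I_G,V)$. In particular $h_G$ commutes with direct sums of representations placed in degree zero. The dg modules with bounded below cohomology form the subcategory $D^+(H_G^\bullet)$. The same notation applies to $M$. From \cite{Kel} \S3.1 and \S4.2 we recall:
\begin{itemize}
  \item[(F)] Every dg module $Z$ has a semifree resolution $\mathbf{p}Z \rightarrow Z$. Tensoring with $\mathbf{p}Z$ preserves exact sequences and quasi-isomorphisms.
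  \item[(G)] $H_G^\bullet$ is a compact generator of $D(H_G^\bullet)$. Hence a morphism between two exact, or two cohomological, functors on $D(H_G^\bullet)$ which commute with direct sums is invertible as soon as it is so on the shifts of $H_G^\bullet$.
\end{itemize}

By a theorem of Schn\"urer there are a dg functor $\ui$ from $C(G)$ to the fibrant complexes and a dg natural quasi-isomorphism $\id \rightarrow \ui$ (\cite{Schn} Thm.\ 4.3; its hypotheses are checked in \cite{SS} Thm.\ 3.2, without using any assumption on $\fF$ or $I_G$). The $(H_G^\bullet,H_M^\bullet)$-bimodule of \cite{SS} and the associated adjoint functors are
\[
  \cI_{G,P}^\bullet := \Hom_G^\bullet(\cI_G^\bullet, \ui \Ind_P^G \cI_M^\bullet), \qquad
  \sI := \cI_{G,P}^\bullet \otimes^{\mathbf{L}}_{H_M^\bullet} - , \qquad
  \sR := \bR\Hom_{H_G^\bullet}(\cI_{G,P}^\bullet,-) \ .
\]
Our results will be governed by the condition
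\begin{equation}\tag{$*$}
  \text{$\fF$ has characteristic zero, or $P = G$.}
\end{equation}

\section{The comparison}

\subsection{Evaluation maps}

Everything in this subsection applies to $M$ as well as to $G$. We drop the subscript $G$ from $I_G$, $\bX_G$, $\cI_G^\bullet$, $H_G^\bullet$, $h_G$, and $t_G$.

Let $\Phi$ be a dg functor from $C(G)$ to complexes of vector spaces. Then $\Phi(\cI^\bullet)$ is a right $H^\bullet$-module. For fibrant $J$ the rule $x \otimes \beta \mapsto (-1)^{|x||\beta|}\Phi(\beta)(x)$ induces an evaluation map
\[
  e_\Phi(J) : \Phi(\cI^\bullet) \otimes_{H^\bullet} \mathbf{p}\Hom_G^\bullet(\cI^\bullet,J) \longrightarrow \Phi(J) \ ,
\]
which is compatible with dg natural transformations in $\Phi$. For any $A$ in $C(I)$ we consider the dg functor
\[
  \Phi_A(V) := (A \otimes V)^I \ .
\]
If $V$ has injective terms then the functor $A \mapsto \Phi_A(V)$ is exact by (C). It also commutes with shifts, cones, and filtered colimits.

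\begin{lemma}\label{evaluation}
  The map $e_{\Phi_A}(J)$ is a quasi-isomorphism for every $A$ in $C(I)$ and every fibrant $J$.
\end{lemma}
\begin{proof}
Fix $J$. As functors of $A$ the source and the target are exact and commute with shifts and filtered colimits. Any $A$ is the filtered union of its subcomplexes of finite total dimension, and these are successive extensions of shifts of $k$. We therefore may assume that $A = k$. The map $\bX \rightarrow \cI^\bullet$ induces a dg natural transformation $\Hom_G^\bullet(\cI^\bullet,-) \rightarrow \Phi_k$, which is a quasi-isomorphism on the h-injective complexes $\cI^\bullet$ and $J$. For the functor $\Hom_G^\bullet(\cI^\bullet,-)$ the evaluation map is the semifree resolution itself.
\end{proof}

A dg module is called perfect if it lies in the thick subcategory generated by $H^\bullet$.

\begin{lemma}\label{finite}
  Let $A$ be a bounded below complex in $C(I)$ whose total cohomology is finite dimensional. Then the right $H^\bullet$-module $\Phi_A(\cI^\bullet)$ is perfect, and for every fibrant $J$ the canonical map $\Phi_A(J) \rightarrow \bR\rH^0(I,A \otimes J)$ is a quasi-isomorphism.
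\end{lemma}
\begin{proof}
A bounded below acyclic complex $A'$ is the union of its canonical truncations from above. Each of these is a successive extension of finitely many contractible two term complexes. Hence $\Phi_{A'}(J)$ and $\Phi_{A'}(\cI^\bullet)$ are acyclic. It follows that the three expressions in the assertion define exact functors of $A \in D^+(I)$. Our $A$ lies in the triangulated subcategory generated by $k$. For $A = k$ the module $\Phi_k(\cI^\bullet)$ is quasi-isomorphic to $H^\bullet$, and the second assertion holds because $J$ is h-injective over $I$.
\end{proof}

The next proposition is our substitute for the equivalence of \cite{Sch}. Parts i and iii are essentially contained in \cite{Pos} (compare also \cite{Kra}); we give a direct proof.

\begin{proposition}\label{embedding}
\begin{itemize}
  \item[i.] The counit $t \circ h \rightarrow \id$ is an isomorphism, i.e., $h$ is fully faithful.
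  \item[ii.] For every open subgroup $U \subseteq I$ the object $h(k[G/U])$ is compact, and for every $Z$ in $D(H^\bullet)$ we have
  \[
    \varinjlim_U \Hom_{D(H^\bullet)}(h(k[G/U]),Z[n]) \xrightarrow{\;\cong\;} \rH^n(tZ) \ .
  \]
  \item[iii.] $h$ and $t$ restrict to quasi-inverse equivalences between $D^+(G)$ and $D^+(H^\bullet)$.
\end{itemize}
\end{proposition}
\begin{proof}
i. Let $A$ be the space of locally constant functions $I \rightarrow k$. Evaluation at $1$ identifies $\Phi_A$ with the forgetful functor, and hence $e_{\Phi_A}(J)$ with the map of complexes underlying the counit. Now apply Lemma \ref{evaluation}.

ii. By (C) the representation $k[G/U] = \ind_I^G k[I/U]$ is a successive extension of finitely many copies of $\bX$. This gives the compactness. The map in question applies $t$ to a morphism, uses i, and evaluates the induced map $k[G/U] \rightarrow \rH^n(tZ)$ at the coset $U$. Both sides are cohomological functors of $Z$ which commute with direct sums. For $Z = h(\bX)$ the map is, by i, the bijection $\varinjlim_U \rH^n(U,\bX) \rightarrow \rH^n(\bX)$. We conclude by (G).

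iii. Clearly $h$ preserves bounded below objects. Suppose that $\rH^n(Z) = 0$ for $n < a$. Then $\Hom(hY,Z[n]) = 0$ for $n < a$ whenever $Y$ is a finite successive extension of copies of $\bX$. Taking $Y = k[G/U]$ we see from ii that $\rH^n(tZ) = 0$ for $n < a$. Taking for $Y$ the kernel of $k[G/U] \rightarrow \bX$ we see that $\rH^a(Z) = \Hom(h\bX,Z[a])$ injects into $\rH^a(tZ)$. So $t$ preserves bounded below objects and annihilates no nonzero one. For $Z$ in $D^+(H^\bullet)$ the cone of the unit $Z \rightarrow htZ$ is bounded below and is annihilated by $t$ because of i. It therefore vanishes.
\end{proof}

Torsion enters through the following lemma. Direct sums of this shape are also used in \cite{Nee}.

\begin{lemma}\label{torsion}
  Let $K$ be a profinite group with a subgroup $C$ of order $p$. There is a morphism $k \rightarrow \bigoplus_{n \geq 0} k[n]$ in $D(K)$ such that infinitely many of its components in $\rH^n(K,k)$ have nonzero restriction to $C$.
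\end{lemma}
\begin{proof}
Choose a finite quotient $\bar{K}$ of $K$ into which $C$ injects. By \cite{Eve} the infinite dimensional space $\rH^*(C,k)$ is a finitely generated $\rH^*(\bar{K},k)$-module. Hence there are classes $\xi_n \in \rH^n(\bar{K},k)$ with $\xi_n|C \neq 0$ for infinitely many $n$. Represent them by cocycles on one projective resolution $F \rightarrow k$ over $k[\bar{K}]$. Together they form a map of complexes $F \rightarrow \bigoplus_n k[n]$, which we inflate to $K$.
\end{proof}

Taking $K = I$ we see that, if $I$ has torsion, then $h$ does not commute with direct sums and so is not an equivalence. The two diagrams below therefore have to be treated separately.

\subsection{The commutative diagrams}

Consider the dg functor $\Psi := \Hom_G^\bullet(\cI_G^\bullet,\ui\Ind_P^G(-))$ on $C(M)$. It takes values in $H_G^\bullet$-modules, and $\Psi(\cI_M^\bullet) = \cI_{G,P}^\bullet$. Its evaluation maps $\tau_J := e_\Psi(J)$ form the natural transformation
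\[
  \tau : \sI \circ h_M \longrightarrow h_G \circ \Ind_P^G
\]
of \cite{SS}. To analyze it we fix an injective resolution $k \rightarrow \cC$ in $\Mod_k(G)$ and tensor with it, as is done for finite groups in \cite{BK}. For $W$ in $C(G)$ there are the dg natural maps
\begin{equation}\label{f:zigzag}
  \Hom_G^\bullet(\cI_G^\bullet,\ui W) \longrightarrow (\ui W)^{I_G} \longrightarrow (\ui(\cC \otimes W))^{I_G} \xleftarrow{\;c_W\;} (\cC \otimes W)^{I_G} \ .
\end{equation}
The first two are always quasi-isomorphisms. If $W$ is bounded below then so is $c_W$, because $\cC \otimes W$ then is a bounded below complex of injective $I_G$-representations. We introduce the bounded below complex of $I_M$-representations
\[
  \mathcal{A} := \bigoplus_{w \in \mathcal{W}} \cC^{N_w} \ ,
\]
whose cohomology is $\bigoplus_w \rH^*(N_w,k)$.

\begin{lemma}\label{criterion}
  The right $H_M^\bullet$-modules $\cI_{G,P}^\bullet$ and $\Phi_{\mathcal{A}}(\cI_M^\bullet)$ are quasi-isomorphic. For a fibrant $J$ in $C(M)$ the map $\tau_J$ is a quasi-isomorphism if and only if $c_{\Ind_P^G J}$ is one.
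\end{lemma}
\begin{proof}
For $V$ in $C(M)$ we have, by (A) and (B), the dg natural identifications
\[
  (\cC \otimes \Ind_P^G V)^{I_G} = \bigoplus_w (\cC \otimes V)^{K_w} = \bigoplus_w (\cC^{N_w} \otimes V)^{I_M} = \Phi_{\mathcal{A}}(V) \ .
\]
So \eqref{f:zigzag} connects $\Psi$ with $\Phi_{\mathcal{A}}$ by three dg natural transformations. On $\cI_M^\bullet$ all three are quasi-isomorphisms, which proves the first assertion. On $J$ the first two are quasi-isomorphisms, and so is $e_{\Phi_{\mathcal{A}}}(J)$ by Lemma \ref{evaluation}. The second assertion follows by comparing the evaluation maps of the four functors.
\end{proof}

\begin{theorem}\label{main}
Consider the diagrams
\[
  \xymatrix{
    D(H_M^\bullet) \ar[d]_{\sI} \ar[r]^-{t_M} & D(M) \ar[d]^{\Ind_P^G} && D(M) \ar[d]_{\Ind_P^G} \ar[r]^-{h_M} & D(H_M^\bullet) \ar[d]^{\sI} \\
    D(H_G^\bullet) \ar[r]^-{t_G} & D(G) && D(G) \ar[r]^-{h_G} & D(H_G^\bullet) . }
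\]
\begin{itemize}
  \item[i.] The left diagram always commutes up to natural isomorphism.
  \item[ii.] $\tau_V$ is an isomorphism for every $V$ in $D^+(M)$.
  \item[iii.] If $(*)$ holds then $\tau$ is an isomorphism on all of $D(M)$, so that the right diagram commutes, and $\cI_{G,P}^\bullet$ is a perfect right $H_M^\bullet$-module.
  \item[iv.] If $(*)$ fails then no natural isomorphism makes the right diagram commute.
\end{itemize}
\end{theorem}
\begin{proof}
i. For a semifree $H_M^\bullet$-module $Y$ we have the natural maps
\[
  \cI_G^\bullet \otimes_{H_G^\bullet} \mathbf{p}(\cI_{G,P}^\bullet \otimes_{H_M^\bullet} Y) \longrightarrow (\ui\Ind_P^G \cI_M^\bullet) \otimes_{H_M^\bullet} Y \longleftarrow (\Ind_P^G \cI_M^\bullet) \otimes_{H_M^\bullet} Y \ ,
\]
the first of which is given by evaluation. The second one is a quasi-isomorphism by (F). Its source is $\Ind_P^G(\cI_M^\bullet \otimes_{H_M^\bullet} Y)$ since $\Ind_P^G$ commutes with colimits. We obtain a morphism $t_G \circ \sI \rightarrow \Ind_P^G \circ\, t_M$ between exact functors which commute with direct sums. For $Y = H_M^\bullet$ the first map is the counit at $\Ind_P^G \bX_M$, which is invertible by Prop.\ \ref{embedding}.i. Now use (G).

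ii. Represent $V$ by a bounded below complex of injectives and apply Lemma \ref{criterion}.

iii. By (D), or trivially if $P = G$, each $N_w$ has finite cohomological dimension and each $\cC^{N_w}$ has finite dimensional total cohomology. So $\cI_{G,P}^\bullet$ is perfect by Lemmas \ref{finite} and \ref{criterion}.

Let $J$ be fibrant in $C(M)$. Put $E := \cC \otimes J$, and choose a fibrant resolution $E \rightarrow E'$ in $C(P)$. Then $\Ind_P^G E'$ is an h-injective resolution of $\Ind_P^G E = \cC \otimes \Ind_P^G J$. By Lemma \ref{criterion} it remains to show that $E^{K_w} \rightarrow E'^{K_w}$ is a quasi-isomorphism for each $w$.

The cone of $E \rightarrow E'$ is an acyclic complex whose terms are injective over $N_w$. Its cocycle representations $Z^n$ satisfy $\rH^1(N_w,Z^n) \cong \rH^{1+j}(N_w,Z^{n-j})$ for all $j \geq 0$, and this vanishes for large $j$. Hence
\[
  \cC^{N_w} \otimes J = E^{N_w} \longrightarrow E'^{N_w}
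\]
is a quasi-isomorphism. Its target is h-injective over $I_M$, because $K_w$ is open in $P$ and $(-)^{N_w}$ is right adjoint to the exact inflation functor. Thus $E^{K_w} \rightarrow E'^{K_w}$ is the canonical map of Lemma \ref{finite} for $A = \cC^{N_w}$, and that lemma finishes the proof.

iv. Choose an injective $J \neq 0$ in $\Mod_k(M)$ and put $V := \bigoplus_{n \geq 0} J[n]$. This complex is also the product of the $J[n]$ in $C(M)$ and so is fibrant. It follows that $h_M$, and therefore $\sI \circ h_M$, preserves this particular direct sum. Suppose that $h_G \circ \Ind_P^G$ does so as well. Then, by \eqref{f:mackey}, any morphism $k \rightarrow V$ in $D(K_1)$ has only finitely many nonzero components.

Since $(*)$ fails, $N_1$ contains a subgroup $C$ of order $p$. Compose the morphism of Lemma \ref{torsion} for $C \subseteq K_1$ with the map $\bigoplus_n k[n] \rightarrow V$ given by a nonzero vector in $J^{I_M}$. As $C$ acts trivially on $J$, the induced maps $\rH^n(C,k) \rightarrow \rH^n(C,J)$ are injective. So the composite has infinitely many nonzero components, a contradiction.
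\end{proof}

\section{Adjoint functors}

\subsection{The right adjoints}

For the right adjoints the roles of $h$ and $t$ are exchanged. The following generalizes \cite{SS} Cor.\ 4.1.

\begin{theorem}\label{right}
Of the diagrams
\[
  \xymatrix{
    D(G) \ar[d]_{\bR R_P^G} \ar[r]^-{h_G} & D(H_G^\bullet) \ar[d]^{\sR} && D(H_G^\bullet) \ar[d]_{\sR} \ar[r]^-{t_G} & D(G) \ar[d]^{\bR R_P^G} \\
    D(M) \ar[r]^-{h_M} & D(H_M^\bullet) && D(H_M^\bullet) \ar[r]^-{t_M} & D(M) }
\]
the left one always commutes up to natural isomorphism. The right one always does so on $D^+(H_G^\bullet)$, and it does so on $D(H_G^\bullet)$ if and only if $(*)$ holds.
\end{theorem}
\begin{proof}
The left diagram arises from Thm.\ \ref{main}.i by passing to right adjoints. Together with Prop.\ \ref{embedding}.i it provides the natural map
\[
  t_M \sR Z \longrightarrow t_M \sR h_G t_G Z \cong t_M h_M \bR R_P^G t_G Z \cong \bR R_P^G t_G Z \ .
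\]
This is invertible on $D^+(H_G^\bullet)$ by Prop.\ \ref{embedding}.iii. In general the cone of $Z \rightarrow h_Gt_GZ$ is annihilated by $t_G$. Hence the right diagram commutes if and only if $t_GZ = 0$ implies $t_M\sR Z = 0$. For open subgroups $U \subseteq I_M$ put $Y_U := \Ind_P^G(k[M/U])$. By Prop.\ \ref{embedding}.ii for $M$, adjunction, and Thm.\ \ref{main}.ii we have
\begin{equation}\label{f:tR}
  \rH^n(t_M\sR Z) = \varinjlim_U \Hom_{D(H_G^\bullet)}(h_GY_U,Z[n]) \ .
\end{equation}
For $P = G$ this equals $\rH^n(t_GZ)$, and we are done. For the other two cases we fix a decreasing sequence $I^{(m)}$ of open normal subgroups of $I_G$ with trivial intersection.

\emph{Suppose that $\fF$ has characteristic zero}, and let $t_GZ = 0$. Let $\mathcal{S}$ be the class of all $Y$ in $\Mod_k(G)$ with $\Hom(h_GY,Z[n]) = 0$ for all $n$. It is closed under direct sums, since $h_G$ commutes with them. The exact sequence $0 \rightarrow \bigoplus_j Y_j \rightarrow \bigoplus_j Y_j \rightarrow \varinjlim_j Y_j \rightarrow 0$ then shows that it is closed under colimits of sequences.

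If $K \subseteq I_G$ is open and torsionfree then $k[G/K]$ is compact in $D(G)$ (\cite{Sch} Lemma 4). By Prop.\ \ref{embedding} and (G) the natural map
\[
  \Hom(h_G(k[G/K]),Z') \longrightarrow \Hom(k[G/K],t_GZ')
\]
therefore is bijective for all $Z'$. So $k[G/K]$ lies in $\mathcal{S}$.

Now let $U$, and hence $L := UN_1$, be torsionfree. The elements of order $p$ in $I_G$ form a compact set, because $1$ has a torsionfree neighbourhood. This set does not meet $L = \bigcap_m LI^{(m)}$. So $LI^{(m)}$ is torsionfree for large $m$, and
\[
  \Ind_P^G(k[P/L]) \cong C_c^\infty(L \backslash G,k) = \bigcup_m C_c^\infty(LI^{(m)} \backslash G,k)
\]
lies in $\mathcal{S}$. By \eqref{f:telescope} so does $Y_U$. The torsionfree $U$ being cofinal, \eqref{f:tR} gives $t_M\sR Z = 0$.

\emph{Suppose that $(*)$ fails.} By (D) and (E) there is a subgroup $C \subseteq N_1$ of order $p$ which is central in $N$, and there is a $j$ such that $N' := z^jN_1z^{-j}$ meets $C$ trivially. Then $C$ acts freely on the discrete $I_MN$-set $S := I_MN/I_MN' = N/N'$. Define smooth $I_MN$-representations $\Omega_n$ by $\Omega_0 := k$ and the exact augmentation sequences
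\[
  0 \longrightarrow \Omega_{n+1} \longrightarrow k[S] \otimes \Omega_n \longrightarrow \Omega_n \longrightarrow 0 \ .
\]
They give a sequence $\Omega_0 \rightarrow \Omega_1[1] \rightarrow \Omega_2[2] \rightarrow \ldots$ in $D(I_MN)$. The middle terms are free over $k[C]$, so the connecting maps in the Tate cohomology of $C$ are bijective. Since $\hat{\rH}^0(C,k) = k$, every composite $\delta_n : k \rightarrow \Omega_n[n]$ is nonzero in $D(C)$.

Consider the exact functor $\Theta := \Ind_P^G \circ \ind_{I_MN}^P$, for which $\Theta(k) = Y_{I_M}$. Evaluation at $1$, followed by projection onto the summand of the trivial coset, is a natural $I_MN$-equivariant map $\epsilon : \Theta(A) \rightarrow A$. Let $Z$ be the homotopy colimit of the sequence $h_G(\Theta\Omega_n)[n]$. Then $t_GZ$ is the homotopy colimit of the $\Theta\Omega_n[n]$. Its cohomology vanishes in every degree, so $t_GZ = 0$.

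We claim that the canonical morphism $h_GY_{I_M} \rightarrow Z$ is nonzero in the colimit \eqref{f:tR}. Otherwise it vanishes on $h_GY_U$ for some $U$. For large $m$ the open subgroup $K := CI^{(m)}$ satisfies $K \cap P = C(I^{(m)} \cap P) \subseteq UN$. So there is a function $f \in Y_U^K$ with support $PK$ whose value at $1$ is the coset $U$. Since $h_G(k[G/K])$ is compact and $h_G$ is faithful, the composite
\[
  k[G/K] \xrightarrow{\;f\;} Y_U \longrightarrow Y_{I_M} \xrightarrow{\Theta(\delta_n)} \Theta\Omega_n[n]
\]
vanishes in $D(G)$ for some $n$. Restrict it to $C$, precompose with the map $k \rightarrow k[G/K]$ given by the coset $K$, and postcompose with $\epsilon$. The image of $f$ in $Y_{I_M}$ is sent to $1$ by $\epsilon$, so the result is $\delta_n|C$. This is a contradiction. Hence $t_M\sR Z \neq 0$.
\end{proof}

\subsection{The left adjoints}

The implication from (a) to (d) below is Heyer's theorem (\cite{He1} Thm.\ A). We obtain it again, along with a formula on the Hecke side which is the derived form of \cite{SS} Lemma 4.2.

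\begin{theorem}\label{left}
The following are equivalent:
\begin{itemize}
  \item[(a)] $(*)$ holds;
  \item[(b)] $\cI_{G,P}^\bullet$ is a perfect right $H_M^\bullet$-module;
  \item[(c)] $\sI : D(H_M^\bullet) \rightarrow D(H_G^\bullet)$ has a left adjoint $\sL$;
  \item[(d)] $\Ind_P^G : D(M) \rightarrow D(G)$ has a left adjoint $L_P^G$.
\end{itemize}
If they hold then
\[
  \sL \cong \bR\Hom_{H_M^\bullet}(\cI_{G,P}^\bullet,H_M^\bullet) \otimes^{\mathbf{L}}_{H_G^\bullet} - , \qquad L_P^G \cong t_M \circ \sL \circ h_G , \qquad L_P^G \circ t_G \cong t_M \circ \sL \ .
\]
If they fail then $\Ind_P^G$ has no left adjoint as a functor $D^+(M) \rightarrow D^+(G)$ or $D^b(M) \rightarrow D^b(G)$ either.
\end{theorem}
\begin{proof}
By Thm.\ \ref{main}.iii, (a) implies (b). Assume (b), and let $\cI^\vee$ denote the $(H_M^\bullet,H_G^\bullet)$-bimodule $\bR\Hom_{H_M^\bullet}(\cI_{G,P}^\bullet,H_M^\bullet)$, formed with a semifree bimodule resolution. The natural map $\sI Y \rightarrow \bR\Hom_{H_M^\bullet}(\cI^\vee,Y)$ is invertible. Indeed this may be checked after forgetting the action of $H_G^\bullet$, and it holds for the module $H_M^\bullet$, hence for any perfect module, in place of $\cI_{G,P}^\bullet$. This gives (c) and the formula for $\sL$. Under (a) we then have, by Thm.\ \ref{main}.iii and Prop.\ \ref{embedding}.i,
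\[
  \Hom(t_M\sL h_GV,W) = \Hom(h_GV,\sI h_MW) = \Hom(h_GV,h_G\Ind_P^G W) = \Hom(V,\Ind_P^G W) \ .
\]
This gives (d) and the second formula. The third one follows from $\tau$ by passing to left adjoints.

Now suppose that $(*)$ fails but that one of the left adjoints in question exists. Then the functor $W \mapsto \rH^1(I_G,\Ind_P^G W)$ on $\Mod_k(M)$ has the form $\Hom_{D(M)}(V_0,-)$. Here $V_0$ is the value of the left adjoint of $\Ind_P^G$ on $\bX_G[-1]$, respectively, by Thm.\ \ref{main}.ii, the object $t_M\sL(H_G^\bullet)[-1]$.

Let $J \neq 0$ be injective in $\Mod_k(M)$, and let $J'$ be the product in $\Mod_k(M)$ of countably many copies of $J$, which again is injective. On injective representations $\Hom_{D(M)}(V_0,-) = \Hom_M(\rH^0V_0,-)$, so our functor preserves this product. By \eqref{f:mackey} so does its direct summand $\rH^1(K_1,-)$. Put $A := \rH^1(N_1,k)$. On injective representations the inflation-restriction sequence identifies $\rH^1(K_1,-)$ with $(A \otimes -)^{I_M}$. We conclude that the map
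\begin{equation}\label{f:product}
  (A \otimes J')^{I_M} \longrightarrow \prod_{n \geq 0} (A \otimes J)^{I_M}
\end{equation}
is bijective.

A finitely generated nilpotent group of finite exponent is finite. So the infinite pro-$p$ group $N_1$ is not topologically finitely generated, and $A$ has countably infinite dimension. Write $A$ as an increasing union of finite dimensional $I_M$-subrepresentations $A_n$. By (C) the space $(A \otimes J)^{I_M}$ surjects onto $((A/A_n) \otimes J)^{I_M}$, which is nonzero. Hence it contains an element $x_n \notin A_n \otimes J$. But any element of $A \otimes J'$ lies in some $A_m \otimes J'$, and then all its components lie in $A_m \otimes J$. So $(x_n)_n$ is not in the image of \eqref{f:product}, a contradiction.
\end{proof}

\subsection{The right adjoint in positive characteristic}

From now on $\fF$ has characteristic $p$, and $P \neq G$. In characteristic zero every Bruhat cell contributes to the extensions between induced representations (\cite{He2}). We will see that here only the closed cell does. The reason is the vanishing of corestriction maps for unipotent groups in characteristic $p$, a phenomenon which was exploited by Hauseux in \cite{Hau}. We need it in a form which survives the passage to projective limits.

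A projective system is pro-zero if each of its terms is the target of a zero transition map. Such systems are stable under subsystems, quotients, and extensions. We call a smooth representation $A$ of a profinite group $Q$ \emph{negligible} if, for every $i \geq 0$, the system $\Ext^i_Q(F,k)$, with $F$ running over the finite dimensional subrepresentations of $A$, is pro-zero. Equivalently, for every $i$, any map $F \rightarrow A$ from a finite dimensional smooth representation factors through a map $F \rightarrow F'$ to another one which induces zero on $\Ext^i_Q(-,k)$.

\begin{lemma}\label{negligible}
\begin{itemize}
  \item[i.] Negligible representations are stable under filtered colimits and extensions.
  \item[ii.] Induction from an open subgroup preserves negligibility.
  \item[iii.] If $Q$ is nilpotent then inflation from a quotient $Q/L$ preserves negligibility.
  \item[iv.] Let $Q$ be a closed normal subgroup of a profinite group $K$, and let $A$ be a smooth $K$-representation of countable dimension which is negligible over $Q$. Then $\Ext^*_K(A,W) = 0$ for all $W$ in $\Mod_k(K/Q)$.
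\end{itemize}
\end{lemma}
\begin{proof}
i. For colimits use the second form of the definition and the fact that $\Hom_Q(F,-)$ commutes with filtered colimits. For an extension $0 \rightarrow A_1 \rightarrow A \rightarrow A_2 \rightarrow 0$ use the long exact sequences attached to $0 \rightarrow F \cap A_1 \rightarrow F \rightarrow F/(F \cap A_1) \rightarrow 0$, whose outer terms are cofinal in $A_1$ and $A_2$.

ii. This is Shapiro's lemma.

iii. Intersecting $L$ with the upper central series of $Q$ we reduce to the case where $L$ is central. Then $Q/L$ acts trivially on $\rH^b(L,k)$, and the Hochschild--Serre spectral sequence reads $\Ext^a_{Q/L}(F,k) \otimes \rH^b(L,k) \Rightarrow \Ext_Q^{a+b}(F,k)$. Its initial terms are pro-zero in $F$, and only finitely many contribute to each degree.

iv. Write $A$ as an increasing union of finite dimensional $K$-subrepresentations $F_n$. The spectral sequences $\rH^a(K/Q,\Ext^b_Q(F_n,k) \otimes W) \Rightarrow \Ext_K^{a+b}(F_n,W)$ show that each system $(\Ext^i_K(F_n,W))_n$ is pro-zero. So its $\varprojlim$ and $\varprojlim^1$ vanish, and the Milnor sequence gives the assertion.
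\end{proof}

\begin{lemma}\label{orbit}
  Let $Q$ be a nilpotent pro-$p$ group of finite exponent and $L \subseteq Q$ a closed subgroup of infinite index. Then $\Ind_L^Q(E)$ is negligible for every $E$ in $\Mod_k(L)$.
\end{lemma}
\begin{proof}
Choose a central series $1 = Q_0 \subseteq \ldots \subseteq Q_r = Q$ of closed subgroups with elementary abelian quotients. Then $L_j := LQ_j$ is normal in $L_{j+1}$ with elementary abelian quotient. Let $j$ be maximal such that $L_j$ has infinite index in $Q$. By the transitivity of induction we may assume that $L = L_j$. Since $\Ind_L^Q$ is exact and commutes with filtered colimits, Lemma \ref{negligible}.i allows us to take $E = k$. By parts ii and iii of that lemma we may replace first $Q$ by $L_{j+1}$ and then $(Q,L)$ by $(Q/L,1)$.

Now $Q$ is infinite and elementary abelian, and $\Ind_1^Q(k)$ is the union of the $\Ind_U^Q(k)$ for open $U$. The corresponding system consists of the groups $\rH^i(U,k)$ with the corestriction maps. Any $U$ has a proper open subgroup $U'$. It is a direct factor, so the restriction $\rH^i(U,k) \rightarrow \rH^i(U',k)$ is surjective. Its composite with the corestriction is multiplication by $[U:U']$, which is zero. Hence the corestriction is zero.
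\end{proof}

For $V$ in $\Mod_k(M)$ we define $\kappa(V)$ by the exact sequence of $P$-representations
\[
  0 \longrightarrow \kappa(V) \longrightarrow \Ind_P^G(V) \xrightarrow{f \mapsto f(1)} V \longrightarrow 0 \ .
\]
The functor $\kappa$ is exact and commutes with direct sums.

\begin{lemma}\label{kappa}
  $\kappa(V)$ is negligible over every compact open subgroup $Q \subseteq N$.
\end{lemma}
\begin{proof}
Let $x_0$ be the trivial coset in $P \backslash G$. We first check that the stabilizer $Q_x$ of any $x = Pg \neq x_0$ has infinite index in $Q$, i.e., that $N \cap g^{-1}Pg$ is not open in $N$. This depends only on $PgP$. So we may assume that $g$ lifts an element $w \neq 1$ of the Weyl group which has minimal length in its double coset under the Weyl group of $M$. Choose a simple root $\alpha$ with $w\alpha < 0$. By minimality neither $\alpha$ nor $w\alpha$ is a root of $M$. Hence the root subgroup of $\alpha$ lies in $N$ and meets $g^{-1}Pg$ trivially. As it is not discrete, our claim follows.

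For a closed $Q$-stable subset $S \subseteq P \backslash G$ let $A(S)$ be the $Q$-representation of locally constant $P$-equivariant $V$-valued functions on the preimage of $S$ in $G$. A continuous section of $G \rightarrow P \backslash G$ identifies it with the space of locally constant functions $S \rightarrow V$. For an orbit $O = xQ$ we therefore have $A(O) = \varinjlim_S A(S)$, where $S$ runs over the $Q$-stable compact open neighbourhoods of $O$. Moreover $A(O)$ is induced from $Q_x$, so it is negligible for $x \neq x_0$ by Lemma \ref{orbit}.

Fix $i$ and a finite dimensional subrepresentation $F \subseteq \kappa(V)$. The functions in $F$ vanish on a $Q$-stable compact open neighbourhood $S_0$ of $x_0$. For each orbit $O$ outside $S_0$ the map $F \rightarrow A(O)$ factors through a map $F \rightarrow F'$, with $F'$ finite dimensional, which is zero on $\Ext^i_Q(-,k)$. Since $\Hom_Q(F',-)$ and $\Hom_Q(F,-)$ commute with filtered colimits, the same holds for $F \rightarrow A(S)$ with some neighbourhood $S$ of $O$. It then holds for all $Q$-stable compact open subsets of $S$. By compactness the complement of $S_0$ is a finite disjoint union of such sets $S_1, \ldots, S_r$, with corresponding $F'_1, \ldots, F'_r$. The inclusion of $F$ factors as $F \rightarrow \bigoplus_j F'_j \rightarrow \bigoplus_{j \geq 1} A(S_j) \subseteq \kappa(V)$, and the first map is zero on $\Ext^i_Q(-,k)$.
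\end{proof}

Let $\bR\rH^0(N,-) : D(P) \rightarrow D(M)$ be the derived functor of $N$-invariants, which is right adjoint to inflation. A vector $v$ in an $M$-representation is called $z$-finite if $k[z^{\pm 1}]v$ is finite dimensional. All vectors are $z$-finite if the representation has a central character or is locally admissible.

\begin{theorem}\label{char-p}
Let $\fF$ have characteristic $p$, and let $P \neq G$.
\begin{itemize}
  \item[i.] For $V$ in $D(M)$ and $W$ in $D^+(M)$ induction gives a bijection
  \[
    \Hom_{D(P)}(V,W) \xrightarrow{\;\cong\;} \Hom_{D(G)}(\Ind_P^G V,\Ind_P^G W) \ .
  \]
  Consequently $\bR R_P^G(\Ind_P^G W) \cong \bR\rH^0(N,W)$.
  \item[ii.] Let $V$ and $W$ be in $\Mod_k(M)$, and suppose that every vector of $V$ is $z$-finite. Then
  \[
    \Ext^n_M(V,W) \xrightarrow{\;\cong\;} \Ext^n_G(\Ind_P^G V,\Ind_P^G W) \qquad\text{for all $n \geq 0$.}
  \]
  \item[iii.] For $W$ in $\Mod_k(M)$ the representation $\bR^1R_P^G(\Ind_P^G W)$ has no nonzero $z$-finite vector. Its invariants under an open subgroup $U \subseteq I_M$ are isomorphic to the space $\Hom_U(N,W)$ of continuous $U$-equivariant group homomorphisms. It is nonzero if $W \neq 0$ is injective over $I_M$.
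\end{itemize}
\end{theorem}
\begin{proof}
i. By Frobenius reciprocity it suffices to show that $\Hom_{D(P)}(\kappa V,W) = 0$ for all $V$ and $W$ as in the assertion. By Prop.\ \ref{embedding}.i and (G) the category $D(M)$ is generated by $\bX_M$ under shifts, cones, and direct sums. So we may take $V = \bX_M$. By truncating $W$ we are then reduced to showing that $\Ext^*_P(A,W) = 0$ for $A := \kappa(\bX_M)$ and $W$ in $\Mod_k(M)$.

The dimension of $A$ is countable. So Lemmas \ref{kappa} and \ref{negligible}.iv, with $Q = K \cap N$, give
\[
  \Ext^*_P(k[P/K] \otimes A,W) = \Ext^*_K(A,W) = 0
\]
for every compact open subgroup $K \subseteq P$. The terms of the standard resolution
\[
  \ldots \longrightarrow k[(P/K_1)^2] \otimes A \longrightarrow k[P/K_1] \otimes A \longrightarrow A \longrightarrow 0
\]
are direct sums of such representations $k[P/K] \otimes A$. The required vanishing follows by dimension shifting. The last assertion follows from Yoneda's lemma.

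ii. In view of i we have to show that inflation $\Ext^n_M(V,W) \rightarrow \Ext^n_P(V,W)$ is bijective. Equivalently, $\Hom_{D(M)}(V,W'[n]) = 0$ for all $n$, where $W'$ is the cone of the unit $W \rightarrow \bR\rH^0(N,W)$. Note that $W'$ has cohomology only in degrees $\geq 1$.

Let $U \subseteq I_M$ be open. From \eqref{f:telescope} we obtain the Milnor sequence
\[
  0 \longrightarrow {\varprojlim}^1\, \rH^{n-1}(UN_1,W) \longrightarrow \Ext^n_P(k[M/U],W) \longrightarrow \varprojlim \rH^n(UN_1,W) \longrightarrow 0 \ .
\]
The transition map $\zeta^*$ is restriction to $U \cdot zN_1z^{-1}$ followed by conjugation by $z^{-1}$. The sequence intertwines the action of $z^{-1}$ in the middle with the termwise action of $\zeta^*$ on the outer terms. Inflation and restriction give a $\zeta^*$-stable decomposition
\[
  \rH^n(UN_1,W) = \rH^n(U,W) \oplus E^n \ ,
\]
where $E^n$ is the kernel of the restriction to $U$. On the first summand $\zeta^*$ is bijective. On $E^n$ it is locally nilpotent, because $\rH^n(U,W) = \varinjlim_j \rH^n(U \cdot z^jN_1z^{-j},W)$. The group $\Ext^n_M(k[M/U],W)$ is mapped isomorphically onto the summand $\varprojlim \rH^n(U,W)$. So inflation is injective in every degree, and its cokernel is described by the exact sequence
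\begin{equation}\label{f:milnor}
  0 \longrightarrow {\varprojlim}^1 E^{n-1} \longrightarrow \Hom_{D(M)}(k[M/U],W'[n]) \longrightarrow \varprojlim E^n \longrightarrow 0 \ .
\end{equation}

Let $\varphi$ be a polynomial over $k$ with $\varphi(0) \neq 0$. Then $\varphi(\zeta^*)$ is bijective on every $E^n$, and so $\varphi(z^{-1})$ is bijective on the middle term of \eqref{f:milnor}. It is injective on $k[M/U]$, which is free over $k[z^{\pm 1}]$. Hence the quotient $k[M/U]/\varphi(z^{-1})k[M/U]$ has no nonzero morphism to any shift of $W'$. By assumption $V$ is a quotient of a direct sum of such representations, and the kernel $V_1$ again consists of $z$-finite vectors. We get $\Hom(V,W'[n]) \cong \Hom(V_1,W'[n-1])$. These groups vanish for $n \leq 0$, and hence by induction for all $n$.

iii. By i we have $\bR^1R_P^G(\Ind_P^G W) = \rH^1(W')$, and its $U$-invariants are $\Hom(k[M/U],W'[1])$. We have just seen that all the operators $\varphi(z^{-1})$ are bijective on this space. This proves the first assertion.

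Since $E^0 = 0$, the space equals $\varprojlim E^1$. Inflation-restriction for the split extension $U \ltimes N_1$ gives $E^1 = \Hom_U(N_1,W)$. After conjugating its $j$-th term by $z^{-j}$ the system becomes that of the spaces $\Hom_U(z^{-j}N_1z^j,W)$ with the restriction maps. Its limit is $\Hom_U(N,W)$.

Finally, the proper subgroup $N_1$ of the nilpotent group $N$ of $p$-power exponent cannot surject onto $N/N^p[N,N]$. So $\bar{N} := N/N_1N^p[N,N]$ is a nonzero smooth $I_M$-representation over $\mathbb{F}_p$. Both $\bar{N} \otimes_{\mathbb{F}_p} k$ and $W$ contain the trivial representation. If $W$ is injective over $I_M$ we therefore obtain a nonzero equivariant homomorphism $\bar{N} \rightarrow W$.
\end{proof}

We do not know whether part i remains true for unbounded $W$.

\begin{corollary}
  Let $\fF$ have characteristic $p$, and let $B \neq G$. There is an admissible representation $\pi$ of $G$ such that $\bR^1R_B^G(\pi)$ is nonzero and has no nonzero $z$-finite vector. In particular $\bR^1R_B^G(\pi)$ is not admissible.
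\end{corollary}
\begin{proof}
Take $P = B$. The values of the cocharacters of $T$ at a fixed uniformizer form a discrete, torsionfree, cocompact, central subgroup $\Lambda$ of $M$. The space $W$ of locally constant functions on the profinite group $M/\Lambda$ is an admissible $M$-representation. It is injective over $I_M$ because $I_M$ embeds into $M/\Lambda$. Apply Thm.\ \ref{char-p}.iii to the admissible representation $\pi := \Ind_B^G(W)$.
\end{proof}

The higher ordinary parts of \cite{Eme} consist of $z$-finite vectors by their definition. Their identification with the functors $\bR^iR_P^G$ on admissible representations, which is proved in \cite{HMS} in characteristic zero, therefore does not extend to positive characteristic.

\end{document}
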